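\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Wo}{\mathcal{W}}

\begin{document}

\begin{frontmatter}
\title{On the Defect of Mixed Graphs of Diameter at Least Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A mixed graph with maximum undirected degree $r$, maximum directed out-degree $z$ and diameter $k$ has at most $M(r,z,k)$ vertices (the \emph{mixed Moore bound}), and the shortfall is called its \emph{defect}. Shallcross recently classified the mixed graphs of defect one and diameter at least three, and asked for a lower bound on the defect that grows with the diameter. We prove that for all $r,z\geq1$ and $k\geq3$ the defect is at least $rM(r,z,k)/(r+z+2)^3$, with no assumption of regularity. For fixed degrees this is best possible up to the constant. For $k\geq4$ it follows that each defect occurs only finitely often, and we show that defect two does not occur. We also construct mixed graphs whose order is within a constant factor of the mixed Moore bound when $r=1$, and within a factor $O(k)$ for any fixed degrees.
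\end{abstract}

\begin{keyword}
degree/diameter problem, mixed graphs, mixed Moore bound, defect
\end{keyword}
\end{frontmatter}

\section{Introduction}
Suppose that each node of a network can support $r$ two-way links and $z$ outgoing one-way links, and that every message must arrive within $k$ steps. Finding the largest such network is the \emph{degree/diameter problem for mixed graphs}; the survey \cite{MS} covers its undirected and directed ancestors. Counting the routes out of one node gives the \emph{mixed Moore bound} $M(r,z,k)$ \cite{BEEMP}. A mixed graph with $M(r,z,k)-\delta$ vertices has \emph{defect} $\delta$. We assume throughout that $r,z\geq1$.

Defect zero occurs infinitely often for $k=2$ \cite{Bosak}, but never for $k\geq3$ \cite{NMG}. Shallcross \cite{Sh} proved that mixed graphs of defect one are totally regular, and deduced that only three of them have $k\geq3$. Larger lower bounds on the defect were given in \cite{DFL,TE}. Both require total regularity, and only the second, which is confined to $r=z=1$, depends on $k$. Following a suggestion of Tuite, \cite[Problem 5.3]{Sh} asks for a general bound that increases with the diameter.

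We solve this problem by showing that a fixed proportion of the mixed Moore bound is always lost. For $k\geq3$, every mixed graph with these parameters has order at most
\[
\left(1-\frac{r}{(r+z+2)^3}\right)M(r,z,k).
\]
Thus, for fixed $r$ and $z$, the least possible defect has order of magnitude exactly $M(r,z,k)$. We do not need to prove total regularity first. Instead we bound the total irregularity in terms of the defect, and show that from some starting vertex it has little effect.

Section~\ref{sec:background} fixes notation and recalls earlier results. The bound is proved, in a sharper form, in Section~\ref{sec:bound}. In Section~\ref{sec:small} we apply it to small defects, settling the questions of \cite{Sh} on defect two for all $k\geq4$. Section~\ref{sec:large} contains the constructions, which show that for $r=1$ no upper bound of the form $o(M(r,z,k))$ is possible. We finish with the questions that remain open.

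\section{Background}\label{sec:background}
\subsection{Notation}
A mixed graph has undirected \emph{edges} and directed \emph{arcs}. As in \cite{Sh}, there are no loops and two vertices are joined at most once, although our lower bounds on the defect do not use this convention. An \emph{$(r,z,k;-\delta)$-graph} has undirected degrees at most $r$, directed out-degrees at most $z$, diameter at most $k$ and order $M(r,z,k)-\delta$. It is \emph{totally regular} if every vertex has undirected degree $r$ and directed in- and out-degree $z$. We write $\Delta=r+z$.

It is convenient to fill up any unused degree. Regard each edge as two opposite \emph{darts}, each the \emph{reverse} of the other. At a vertex of undirected degree $r-i$, add $i$ \emph{half-edges}: darts from the vertex to itself, each of which is its own reverse. At a vertex of directed out-degree $z-i$, add $i$ directed loops, which count as arcs. Distances are unchanged, and nothing is added to a totally regular graph. Every vertex is now the tail of exactly $r$ darts, the head of exactly $r$ darts, and the tail of exactly $z$ arcs. In Sections~\ref{sec:bound} and~\ref{sec:small} we always work in this completed graph, and $d^-(v)$ is the number of its arcs with head $v$.

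A \emph{step} is a dart or an arc. A \emph{walk} is a possibly empty sequence of consecutive steps in which no dart is immediately followed by its reverse. So all our walks are non-backtracking. Shortest routes are walks, and two walks that meet end to start form a walk whenever one of the two steps at the junction is an arc.

\subsection{The degree/diameter problem for mixed graphs}
Let $a_j$ be the number of walks of length $j$ from a given vertex, and let $b_j$ be the number of these that start with a dart, so $b_0=0$. Neither number depends on the vertex. After an initial dart, a walk may continue in any way that does not start with the reverse dart. Hence
\begin{equation}\label{eq:b}
b_{j+1}+b_j=ra_j\qquad(j\geq0).
\end{equation}
Since $a_j=b_j+za_{j-1}$ for $j\geq1$, we obtain
\begin{equation}\label{eq:a}
a_0=1,\qquad a_1=\Delta,\qquad a_{j+1}=(\Delta-1)a_j+za_{j-1}.
\end{equation}
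The mixed Moore bound of \cite{BEEMP} is $M(r,z,k)=a_0+a_1+\dots+a_k$.

We recall three results for comparison; none is used in our proofs. Let $F_1=F_2=1,F_3=2,\dots$ be the Fibonacci numbers.

\begin{theorem}[Dalf\'o, Fiol and L\'opez \cite{DFL}]\label{thm:DFL}
A totally regular $(r,z,k;-\delta)$-graph with $k\geq3$ has $\delta\geq r$.
\end{theorem}

\begin{theorem}[Tuite and Erskine \cite{TE}]\label{thm:TE}
A totally regular $(1,1,k;-\delta)$-graph with $k\geq3$ has $\delta\geq F_{k-1}+F_{k-5}+F_{k-11}+F_{k-17}+\cdots$, where only terms of index at least two are included.
\end{theorem}

(We have summed the formula of \cite{TE} in terms of Fibonacci numbers.)

\begin{theorem}[Shallcross \cite{Sh}]
Every mixed graph of defect one is totally regular. Exactly three have diameter at least three, and these have $(r,z,k)=(1,1,3)$.
\end{theorem}

Tuite and Erskine \cite{TE} also obtained general bounds, with and without regularity, for the dual notion of \emph{excess}. According to \cite{Tu}, the recent preprint \cite{ET} completes the classification for excess one. We have not been able to consult \cite{ET}, and make no comparison with any results on defect that it contains.

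\section{A lower bound on the defect}\label{sec:bound}
In this section and the next, $G$ is an $(r,z,k;-\delta)$-graph of order $n$ with $k\geq3$. Our bounds are stated in terms of
\[
\beta=r\,(a_{k-3}+a_{k-7}+a_{k-11}+\cdots),
\]
where the sum runs over non-negative indices.

\subsection{Technical lemmas and definitions}
Let $A(u,v)$ be the number of steps from $u$ to $v$, and let $W(u,v)$ be the number of $u,v$-walks of length at most $k$. The \emph{repeat matrix} is $R=W-J$, where $J$ is the all-ones matrix. Its entries are non-negative and each of its rows sums to $\delta$.

Put $\sigma(v)=z-d^-(v)$ and, as in \cite{Sh,TE},
\[
S=\{v:\sigma(v)>0\},\qquad S'=\{v:\sigma(v)<0\}.
\]
There are $zn$ arcs, so $\sum_v\sigma(v)=0$. We define the \emph{irregularity} to be
\[
s=\sum_{v\in S}\sigma(v)=\sum_{v\in S'}|\sigma(v)|.
\]
Let $f(x)$ be the number of arcs from $x$ to $S'$. Then
\begin{equation}\label{eq:f}
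\sum_xf(x)=z|S'|+s\leq(z+1)s.
\end{equation}

Let $\Y$ be the set of walks that start with a dart and whose length is at most $k-2$ and congruent to $k-2$ or $k-3$ modulo $4$. By \eqref{eq:b}, exactly $\beta$ members of $\Y$ start at each vertex. The \emph{weight} of a walk is the value of $f$ at its final vertex. Let $\ell(u)$ be the total weight of the members of $\Y$ that start at $u$.

The first lemma develops the observation that an \emph{arrow vertex} forces a repeated in-neighbour; see \cite{DFL,TE} and \cite[Lemmas 3.3 and 3.4]{Sh}. The choice of $\Y$ ensures that each repetition is charged at most $z$ times.

\begin{lemma}\label{lem:lower}
For every vertex $u$ we have $\ell(u)\geq z(\beta-\delta)$.
\end{lemma}
\begin{proof}
Fix $u$. Let $y(x)$ be the number of $u,x$-walks in $\Y$, and let $F(x)$ be the number of $u,x$-walks of length at most $k$ that start with an arc. Put
\[
q(v)=\sum_{\text{arcs }x\to v}y(x),\qquad y'(x)=\sum_{\text{darts }v\to x}q(v).
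\]
Then $\sum_vq(v)=z\beta$ and $\sum_{v\in S'}q(v)=\ell(u)$. So we must show that $\sum_{v\notin S'}q(v)\leq z\delta$.

The number $y'(x)$ counts the $u,x$-walks formed by appending an arc and then a dart to a member of $\Y$. These walks start with a dart and have length at most $k$. Their lengths modulo $4$ show that they are not in $\Y$. Therefore $W(u,x)\geq F(x)+y(x)+y'(x)$. Define
\[
g(x)=\max\{F(x)+y(x)-1,\,0\},\qquad
h(x)=\begin{cases}y'(x)&\text{if }F(x)\geq1,\\0&\text{otherwise.}\end{cases}
\]
In both cases $g(x)+h(x)\leq R(u,x)$.

Let $V_1$ be the set of vertices $v$ from which some dart leads to a vertex $x$ with $F(x)\geq1$. By the definition of $h$,
\begin{equation}\label{eq:V1}
\sum_{v\in V_1}q(v)\leq\sum_xh(x).
\end{equation}

Now let $v\notin V_1\cup S'$. Follow each of the $z$ arcs leaving $u$ by a shortest walk to $v$. This gives $z$ distinct $u,v$-walks of length at most $k+1$, each starting with an arc. None of them ends with a dart, since deleting that dart would show that $v\in V_1$. None has length one, since appending a dart would again show that $v\in V_1$. Deleting their final arcs therefore gives
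\[
\sum_{\text{arcs }x\to v}F(x)\geq z\geq d^-(v).
\]
Consequently
\[
\sum_{\text{arcs }x\to v}g(x)\geq\sum_{\text{arcs }x\to v}\bigl(F(x)+y(x)-1\bigr)\geq q(v).
\]
Each $x$ is the tail of $z$ arcs. Summing over $v\notin V_1\cup S'$ and adding \eqref{eq:V1}, we obtain
\[
\sum_{v\notin S'}q(v)\leq z\sum_xg(x)+\sum_xh(x)\leq z\sum_xR(u,x)=z\delta.\qedhere
\]
\end{proof}

For diregular digraphs it is well known that the repeat matrix commutes with the adjacency matrix; see \cite{BMP} for defect one. We need to know exactly how this fails for mixed graphs. Among the $u,v$-walks of length at most $k-1$, let $P(u,v)$ count those that start with an arc and end with a dart, and let $Q(u,v)$ count those that start with a dart and end with an arc. These correspond to the line and arrow vertices of \cite{Sh}.

\begin{lemma}\label{lem:identity}
For all vertices $u$ and $v$,
\[
(RA)(u,v)-(AR)(u,v)=\sigma(v)+Q(u,v)-P(u,v).
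\]
\end{lemma}
\begin{proof}
The entry $(AW)(u,v)$ counts sequences from $u$ to $v$ that consist of a step followed by a walk of length at most $k$. Every $u,v$-walk of length between $1$ and $k+1$ arises once. The other sequences have the form $e\bar e\omega$, where $e$ is a dart with reverse $\bar e$, and $\omega$ is a $u,v$-walk of length at most $k-1$ that does not start with $e$. Each $u,v$-walk $\omega$ of length at most $k-1$ thus arises $r-1$ times if it starts with a dart, and $r$ times otherwise.

The same count holds for $(WA)(u,v)$, with `ends' in place of `starts'. Subtracting gives $WA-AW=Q-P$. Finally, $(JA-AJ)(u,v)=r+d^-(v)-\Delta=-\sigma(v)$.
\end{proof}

Next we bound the irregularity. Related estimates for excess appear in \cite{TE,Tu}. Put
\[
c(v)=\sum_u(RA)(u,v),\qquad \bar Q(v)=\sum_uQ(u,v),\qquad \tau=\frac1n\sum_{u,x}R(u,x)f(x).
\]

\begin{lemma}\label{lem:irregularity}
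Every vertex $v$ satisfies
\begin{equation}\label{eq:column}
c(v)\geq\bar Q(v)+n\sigma(v)-\frac{n}{r+1}.
\end{equation}
Moreover, $s\leq\frac{r+1}{r}(\Delta\delta-\tau)$.
\end{lemma}
\begin{proof}
Let $p=\sum_uP(u,v)$ and $\rho=\sum_uR(u,v)$. Each of the walks counted by $p$ starts with an arc, so it can be preceded by a dart in $r$ ways. Together with the original walks, this gives $(r+1)p$ distinct walks of length at most $k$ that end at $v$. Hence $(r+1)p\leq n+\rho$. Every vertex is the head of $r$ darts, so $\sum_u(AR)(u,v)\geq r\rho$. Summing Lemma~\ref{lem:identity} over $u$ now gives
\[
c(v)\geq \bar Q(v)+n\sigma(v)+r\rho-\frac{n+\rho}{r+1},
\]
which implies \eqref{eq:column}.

In particular, $c(v)\geq\frac r{r+1}n\sigma(v)$ for $v\in S$. At most $\Delta-f(x)$ of the steps leaving $x$ end in $S$, and so
\[
\frac r{r+1}\,ns\leq\sum_{v\in S}c(v)\leq\sum_{u,x}R(u,x)\bigl(\Delta-f(x)\bigr)=n(\Delta\delta-\tau).\qedhere
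\]
\end{proof}

The last lemma provides a vertex from which few members of $\Y$ lead to $S'$. Let
\[
K=1+z+z^2+rz+(r-1)^2.
\]

\begin{lemma}\label{lem:upper}
Some vertex $u$ satisfies $K\ell(u)\leq(z+1)s+\tau$.
\end{lemma}
\begin{proof}
Let $m=\min_u\ell(u)$. By \eqref{eq:f}, the total weight of all walks of length at most $k$ is
\[
\sum_{u,x}W(u,x)f(x)=n\sum_xf(x)+n\tau\leq n\bigl((z+1)s+\tau\bigr).
\]
Write $\mathsf a$ for an arc and $\mathsf d$ for a dart. Consider the five families of walks that consist of a prefix of type
\[
\text{(empty)},\qquad \mathsf a,\qquad \mathsf{aa},\qquad \mathsf{da},\qquad \mathsf{dd}
\]
followed by a member of $\Y$. All these walks have length at most $k$. Their initial steps have types $\mathsf d$, $\mathsf{ad}$, $\mathsf{aad}$, $\mathsf{dad}$ and $\mathsf{ddd}$ respectively, and the first family differs from the last two in length modulo $4$. So the families are pairwise disjoint.

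There are $n$, $nz$, $nz^2$ and $nrz$ prefixes of the first four types. Each can be followed by every member of $\Y$ that starts at its final vertex, and so contributes weight at least $m$. For the fifth family, each member of $\Y$ can be preceded by two darts in exactly $(r-1)^2$ ways, giving weight at least $(r-1)^2nm$. The total weight is therefore at least $Knm$.
\end{proof}

\subsection{The general bound}
\begin{theorem}\label{thm:main}
Let $r,z\geq1$ and $k\geq3$. Every $(r,z,k;-\delta)$-graph satisfies
\[
\delta\geq\frac{r+z}{r+z+5}\,\beta .
\]
If $S'=\emptyset$, and in particular if the graph is totally regular, then $\delta\geq\beta$.
\end{theorem}
\begin{proof}
If $S'=\emptyset$, then $\ell$ is identically zero and Lemma~\ref{lem:lower} gives $\delta\geq\beta$. In general, Lemmas~\ref{lem:lower}, \ref{lem:upper} and~\ref{lem:irregularity} give
\[
Kz(\beta-\delta)\leq(z+1)s+\tau\leq\frac{(z+1)(r+1)}{r}\,\Delta\delta .
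\]
Hence $\beta\leq(1+\kappa/\Delta)\delta$, where
\[
\kappa=\frac{(z+1)(r+1)}{rz}\cdot\frac{\Delta^2}{K}.
\]
It remains to check that $\kappa\leq5$.
\begin{itemize}
\item If $r,z\geq2$, then $\kappa<\frac94\cdot2$, because $2K-\Delta^2=(r-2)^2+z^2+2z>0$.
\item If $r=1$, then $K=\Delta^2$ and $\kappa=2(z+1)/z\leq4$.
\item If $z=1$, then $K=r^2-r+4$ and $\kappa=2(r+1)^3/(rK)$. Here $5rK-2(r+1)^3=r(3r^2-11r+14)-2$. This is positive, since the quadratic is at least $4$ at every integer.\qedhere
\end{itemize}
\end{proof}

For totally regular graphs, Theorem~\ref{thm:main} agrees with Theorem~\ref{thm:DFL} when $k=3$ and is stronger for all $k\geq4$. For $r=z=1$ we have $\beta=F_{k-1}+F_{k-5}+F_{k-9}+F_{k-13}+\cdots$. This equals the bound of Theorem~\ref{thm:TE} for $k\leq10$ and exceeds it for all $k\geq11$.

\begin{corollary}\label{cor:proportion}
For $r,z\geq1$ and $k\geq3$, every $(r,z,k;-\delta)$-graph satisfies
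\[
\delta\geq\frac{r}{(r+z+2)^3}\,M(r,z,k).
\]
\end{corollary}
\begin{proof}
Since $a_{j+1}\leq\Delta a_j$, we have $a_j+\dots+a_{j+3}\leq(1+\Delta+\Delta^2+\Delta^3)a_j$. Apply this for $j=k-3,k-7,\dots,j_0$, where $0\leq j_0\leq3$. The remaining terms of $M(r,z,k)$ satisfy $a_0+\dots+a_{j_0-1}\leq2a_{j_0}$, because the $a_j$ increase and $a_1+a_2\leq a_3$. Thus
\[
rM(r,z,k)\leq(\Delta^3+\Delta^2+\Delta+3)\beta.
\]
Now use Theorem~\ref{thm:main} together with
\[
\Delta(\Delta+2)^3-(\Delta+5)(\Delta^3+\Delta^2+\Delta+3)=6\Delta^2-15>0.\qedhere
\]
\end{proof}

\section{The existence of mixed graphs with small defect}\label{sec:small}
For diameter at least four, the defect alone bounds the order.

\begin{corollary}\label{cor:finite}
An $(r,z,k;-\delta)$-graph with $k\geq4$ has at most $\delta(\delta+6)^3$ vertices. Hence, over all $r,z\geq1$ and $k\geq4$, only finitely many mixed graphs have any given defect.
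\end{corollary}
\begin{proof}
Here $\beta\geq a_1=\Delta$, so Theorem~\ref{thm:main} gives $\delta\geq\Delta^2/(\Delta+5)>\Delta-5$. Therefore $\Delta+2\leq\delta+6$, and Corollary~\ref{cor:proportion} applies.
\end{proof}

To exclude defect two we need a sharper treatment of irregular graphs with $r=1$. Let $\alpha=z(b_1+\dots+b_{k-2})$, which is the sum of each row of $Q$.

\begin{lemma}\label{lem:r1}
If $r=1$ and $S'\neq\emptyset$, then $(z+1)\delta>\alpha$.
\end{lemma}
\begin{proof}
We show that
\begin{equation}\label{eq:r1}
c(v)\geq\bar Q(v)+\tfrac12n\sigma(v)
\end{equation}
for every $v$, with strict inequality for $v\in S'$. Summing over $v$ then gives $n\Delta\delta>n\alpha$, as required. Write $u^*$ for the head of the unique dart leaving $u$.

For $v\in S$, \eqref{eq:r1} follows from \eqref{eq:column}.

Let $\sigma(v)=0$, and suppose that $Q(u,v)\geq1$. Deleting the first dart from a walk counted by $Q(u,v)$ leaves a $u^*,v$-walk that starts with an arc. Preceding the walks counted by $P(u,v)$ by a dart gives $P(u,v)$ further $u^*,v$-walks of length at most $k$. Hence $(AR)(u,v)\geq R(u^*,v)\geq P(u,v)$, and Lemma~\ref{lem:identity} gives $(RA)(u,v)\geq Q(u,v)$. This inequality is trivial when $Q(u,v)=0$, so \eqref{eq:r1} follows.

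Finally, let $v\in S'$. Let $t(u)$ be the number of $u,v$-walks of length at most $k-1$ that end with an arc. Appending the dart that leaves $v$ shows that
\[
(RA)(u,v)\geq R(u,v^*)\geq t(u)-1.
\]
The walks counted by $\bar Q(v)$, and those obtained from them by deleting the first dart, are all distinct. So $\sum_ut(u)\geq2\bar Q(v)$, and
\[
c(v)\geq\max\{0,\,2\bar Q(v)-n\}\geq\bar Q(v)-\tfrac12n\geq\bar Q(v)+\tfrac12n\sigma(v).
\]
Suppose that equality holds throughout. Then $d^-(v)=z+1$, $\bar Q(v)=n/2$ and $c(v)=0$. It follows that $t(u)\leq1$ for all $u$ and $\sum_ut(u)\geq n$, so $t(u)=1$ for all $u$. Also $W(u,x)=1$ for all $u$ whenever $x$ is the tail of an arc into $v$. So, from each $u$, exactly $z+1$ walks of length at most $k+1$ reach $v$ and end with an arc.

Now take $u$ to be the tail of an arc into $v$. That arc is one such walk. We obtain $z$ more from an arc followed by a walk counted by $t$, and another $z$ from a dart and an arc followed by a walk counted by $t$. This makes $2z+1>z+1$ walks, a contradiction.
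\end{proof}

\begin{theorem}\label{thm:two}
There is no $(r,z,k;-\delta)$-graph with $r,z\geq1$, $k\geq4$ and $\delta\leq2$.
\end{theorem}
\begin{proof}
If $r\geq2$, then $\Delta\geq3$ and $\beta\geq2\Delta$, so Theorem~\ref{thm:main} gives $\delta\geq18/8>2$.

Let $r=1$ and $(z,k)\neq(1,4)$. Then $\beta\geq a_{k-3}\geq3$. Also $\alpha\geq2(z+1)$: for $z\geq2$ we have $\alpha\geq z(1+z)$, and for $z=1$ and $k\geq5$ we have $\alpha\geq1+1+2$. Hence $\delta\geq3$, by Theorem~\ref{thm:main} if $S'=\emptyset$ and by Lemma~\ref{lem:r1} otherwise.

If $(r,z,k)=(1,1,4)$, then $\alpha=\beta=2$, and the same two results give $\delta\geq2$. If $\delta=2$, then $n=19-2$ is odd, so some vertex $u$ carries a half-edge $e$. There are seven walks $\omega$ of length at most three from $u$ that do not start with $e$. Each ends at the same vertex as $e\omega$. This gives $\delta\geq7$, a contradiction.
\end{proof}

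For diameter three, removing the hypothesis of regularity from Theorem~\ref{thm:DFL} costs at most one.

\begin{theorem}\label{thm:three}
Every $(r,z,3;-\delta)$-graph has $\delta\geq r-1$.
\end{theorem}
\begin{proof}
Here $\beta=r$ and $\Y$ is the set of darts. By Lemma~\ref{lem:lower}, \eqref{eq:f} and Lemma~\ref{lem:irregularity},
\[
nz(r-\delta)\leq\sum_u\ell(u)=r\sum_xf(x)\leq(z+1)(r+1)\Delta\delta.
\]
If $\delta\leq r-2$, this gives $n\leq(r+1)(r-2)\Delta<r^2\Delta$. But then $\delta<a_1$, so $n\geq a_3\geq(\Delta-1)^2\Delta\geq r^2\Delta$, a contradiction.
\end{proof}

In particular, a mixed graph with defect two and $k\geq3$ must have $k=3$ and $r\leq3$.

\section{Large mixed graphs}\label{sec:large}
Let $N(r,z,k)$ be the largest order of a mixed graph with undirected degrees at most $r$, directed out-degrees at most $z$ and diameter at most $k$. We now ask how much Corollary~\ref{cor:proportion} could be improved as an upper bound on $N(r,z,k)$.

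Dalf\'o et al.\ \cite{DEEFLMT} adapted the de Bruijn digraphs \cite{dB} to obtain families with $r=z=1$ and order $\Theta(2^{k/2})$, whereas $M(1,1,k)$ grows like $((1+\sqrt5)/2)^k$. Our vertices also record recent moves as a word. As in variable-length coding, however, we limit the cost of the word instead of its number of letters. Unlike several of the families in \cite{DEEFLMT}, the resulting graphs are not totally regular.

\begin{theorem}\label{thm:construction}
For all $r,z\geq1$ there is a constant $C=C(r,z)>0$ such that, for every $k\geq1$,
\[
N(r,z,k)\geq\begin{cases}C\,M(r,z,k)&\text{if }r=1,\\ C\,M(r,z,k)/k&\text{if }r\geq2.\end{cases}
\]
\end{theorem}
\begin{proof}
Let $\lambda$ be the positive root of $x^2-(\Delta-1)x-z$, so that $\Delta-1<\lambda<\Delta$. By \eqref{eq:a} and induction, $\lambda^j\leq a_j\leq2\lambda^j$. Hence $M(r,z,k)=\Theta(\lambda^k)$.

Put $\theta=(r-1)/\lambda<1$, and let $D$ be the least positive integer with $\theta^D\leq1/(8rk)$. Then $D=1$ if $r=1$, and $D=O(\log k)$ in general. Put $t=k-D-4$. By decreasing $C$, we may assume that $k$ is large enough that $t\geq D+1$.

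\medskip\noindent\emph{The graph.}
Let $T$ be the tree of depth $D$ in which the root $o$ has $r$ children and every other vertex of depth less than $D$ has $r-1$ children. A \emph{letter} is a pair $(p,i)$ with $p\in V(T)$ and $1\leq i\leq z$. Its \emph{cost} is one more than the depth of $p$, so every cost from $1$ to $D+1$ occurs. The cost of a word is the sum of the costs of its letters.

Let $\Wo$ be the set of words with cost between $t-D$ and $t$. For $w\in\Wo$ and a letter $x$, let $w*x$ be the longest suffix of $wx$ with cost at most $t$. As letters cost at most $D+1$, we have $w*x\in\Wo$.

Define $H$ on the vertex set $\Wo\times V(T)\times\mathbb Z_3$, with edges and arcs
\begin{align*}
(w,p,j)&\sim(w,p',j)&&\text{for }pp'\in E(T),\\
(w,p,j)&\to(w*(p,i),\,o,\,j+1)&&\text{for }1\leq i\leq z.
\end{align*}
The degree conditions hold. Edges preserve the last coordinate, arcs increase it by one modulo $3$, and the arcs leaving a vertex lead to words with different last letters. So $H$ has no loops and no two vertices are joined twice.

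\medskip\noindent\emph{The diameter.}
From a vertex with middle coordinate $o$, we \emph{read} the letter $(p,i)$ by descending to $p$ and taking arc $i$. The number of steps used is the cost of the letter, and the middle coordinate returns to $o$. By induction, after reading a word $w'$ from first coordinate $w_0$, the first coordinate is the longest suffix of $w_0w'$ with cost at most $t$.

Let $(w,p,j)$ be any target, and choose a letter $x$ such that $xw$ has cost exactly $t+1$. From any vertex, take one, two or three arcs, then read $xw$, and then descend to $p$. We arrive at a vertex with first two coordinates $w$ and $p$. The number of initial arcs can be chosen to make the last coordinate $j$. At most $3+(t+1)+D=k$ steps have been used.

\medskip\noindent\emph{The order.}
Consider walks from a fixed vertex of any completed graph with parameters $r$ and $z$. Cutting after each arc shows that the words of cost $t$ are equinumerous with the walks of length $t$ that end with an arc and never use $D+1$ consecutive darts.

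At least $z\lambda^{t-1}$ walks of length $t$ end with an arc. The number of these with darts in positions $i+1,\dots,i+D+1$ is at most
\[
a_i\cdot r(r-1)^D\cdot a_{t-i-D-2}\cdot z\leq4rz\,\theta^D\lambda^{t-2}.
\]
There are fewer than $k$ choices of $i$, so $|\Wo|\geq z\lambda^{t-1}(1-4rk\theta^D)\geq\lambda^{t-1}/2$. Thus
\[
|V(H)|\geq|V(T)|\,\lambda^{k-D-5}.
\]
If $r=1$, this is at least $\lambda^{k-6}$. If $r\geq2$, then $|V(T)|\geq(r-1)^D$, and the minimality of $D$ gives
\[
|V(H)|\geq\theta^D\lambda^{k-5}\geq\frac{\theta\lambda^{k-5}}{8rk}.\qedhere
\]
\end{proof}

\section{Conclusion}
For fixed $r,z\geq1$, we have shown that the least defect of a mixed graph of diameter $k\geq3$ is $\Theta(M(r,z,k))$. When $r=1$ we have also determined the largest order up to a constant factor:
\[
C(1,z)\leq\frac{N(1,z,k)}{M(1,z,k)}\leq1-\frac1{(z+3)^3}\qquad(k\geq3).
\]
We do not claim that these constants are optimal. Three natural strengthenings of our results remain unproved.

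First, the factor $(r+z)/(r+z+5)$ in Theorem~\ref{thm:main} comes entirely from vertices of large in-degree, and we have not been able to remove it.

\begin{problem}
Does every $(r,z,k;-\delta)$-graph with $k\geq3$ satisfy $\delta\geq\beta$?
\end{problem}

Secondly, the finiteness statement of Corollary~\ref{cor:finite} is false for $k=2$. For $k=3$, Theorem~\ref{thm:three} bounds $r$ in terms of the defect but does not bound $z$.

\begin{problem}
For fixed $r$, does $M(r,z,3)-N(r,z,3)$ tend to infinity with $z$? For which $r\leq3$ and $z$ is there an $(r,z,3;-2)$-graph?
\end{problem}

Finally, our bounds on $N(r,z,k)$ differ by a factor of order $k$ when $r\geq2$.

\begin{problem}
Is $N(r,z,k)=\Theta(M(r,z,k))$ for all fixed $r\geq2$ and $z\geq1$?
\end{problem}

\begin{thebibliography}{99}
\bibitem{BMP} E.~T. Baskoro, M. Miller, J. Plesn\'ik, On the structure of digraphs with order close to the Moore bound, Graphs Combin. 14 (1998) 109--119.
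\bibitem{Bosak} J. Bos\'ak, Partially directed Moore graphs, Math. Slovaca 29 (1979) 181--196.
\bibitem{dB} N.~G. de Bruijn, A combinatorial problem, Proc. Kon. Ned. Akad. Wetensch. 49 (1946) 758--764.
\bibitem{BEEMP} D. Buset, M. El Amiri, G. Erskine, M. Miller, H. P\'erez-Ros\'es, A revised Moore bound for mixed graphs, Discrete Math. 339 (2016) 2066--2069.
\bibitem{DEEFLMT} C. Dalf\'o, G. Erskine, G. Exoo, M.~A. Fiol, N. L\'opez, A. Messegu\'e, J. Tuite, On large regular $(1,1,k)$-mixed graphs, arXiv:2306.04521.
\bibitem{DFL} C. Dalf\'o, M.~A. Fiol, N. L\'opez, An improved upper bound for the order of mixed graphs, Discrete Math. 341 (2018) 2872--2877.
\bibitem{ET} G. Erskine, J. Tuite, Defect and excess in mixed and directed graphs, preprint (2026).
\bibitem{MS} M. Miller, J. \v{S}ir\'a\v{n}, Moore graphs and beyond: a survey of the degree/diameter problem, Electron. J. Combin. (2013) DS14.
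\bibitem{NMG} M.~H. Nguyen, M. Miller, J. Gimbert, On mixed Moore graphs, Discrete Math. 307 (2007) 964--970.
\bibitem{Sh} E. Shallcross, On the total regularity of almost mixed Moore graphs, arXiv:2608.12425.
\bibitem{Tu} J. Tuite, Regularity and connectivity of networks with small excess, arXiv:2612.48036.
\bibitem{TE} J. Tuite, G. Erskine, On networks with order close to the Moore bound, Graphs Combin. 38 (2022) 143.
\end{thebibliography}

\end{document}
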